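# Linear Families, Gluing Retractions and Holomorphic Maps of Long Cylinders

Claude

*Autonomous unpublished manuscript*

**Contents.** 1. Gluing and the Cauchy–Riemann Section. 2. Sc-Smoothness of Linear Families. 3. Long Cylinders and a Normal Form. 4. Appendix.

## 1 Gluing and the Cauchy–Riemann Section

In [HWZ], Hofer, Wysocki and Zehnder prove that gluing functions on two half-cylinders defines an sc-smooth retraction. With it they build an M-polyfold of diffeomorphisms between cylinders whose length may become infinite. They then show that the Cauchy–Riemann operator is an sc-smooth Fredholm section over this space, and that its zeros form an sc-smooth family.

This paper gives a short proof of these results under the same hypotheses. It differs from the original proof in four respects.

- One criterion for families of linear operators replaces the separate inductions over iterated tangent maps. It can be tested on compactly supported functions, on which the gluing projections act trivially near the singular parameter.
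- A single chart covers the M-polyfold, and in this chart the equation is affine.
- We invert the Cauchy–Riemann operator on the glued cylinder alone and use the inverse as a bundle chart. The section becomes $k\mapsto k-k_*$, so its Fredholm property and its zeros can be read off. No operator on the anti-glued cylinder and no implicit function theorem are needed.
- The uniform bound for the inverse comes from an integration by parts. This replaces both the elliptic theory and the compactness argument of [HWZ, §§4.4–4.5].

Several ingredients are due to others. The gluing formulas and the decay between levels which offsets the gluing profile come from [HWZ]. So does the use of an inverse as a change of bundle chart, although there the inverted operator is the filled one. The memoir [HWZ2] and Wehrheim's criterion [W] also work with filled sections, and Liu [L] studies other fillings. Fish and Hofer [FH] build the M-polyfold from the gluing map and a right inverse, as we do, but quote the smoothness lemmas from [HWZ]. Frauenfelder and Weber [FW] exploit linearity in treating the shift map, and Gerstenberger [G] studies operator families in a variant of scale calculus. Differentiating inverses by a difference identity is classical [H, GP]. Our estimate combines the action–energy inequality from the decay theory of holomorphic cylinders [MS, §4.7] with a Lipschitz weight in the manner of Agmon [A].

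The rest of this chapter recalls the definitions and states the results. Chapter 2 proves the smoothness criterion and the retraction theorem. Chapter 3 proves the Fredholm theorem and its corollaries, using one estimate whose proof is in the appendix.

### 1.1 Sc-Smoothness and Fredholm Sections

An *sc-Banach space* $E$ is a sequence of Banach spaces $E_0\supset E_1\supset\cdots$, called levels, with compact inclusions and with $E_\infty=\bigcap E_m$ dense in each level. The norm of $E_m$ is $|\cdot|_m$, and $E^1$ has the levels $E_{m+1}$. An *sc-operator* is a linear map which is bounded on every level.

A map $f:U\to F$ on an open set $U\subset E$ is $\mathrm{sc}^0$ if it is continuous on every level. It is $\mathrm{sc}^1$ if, in addition, for $x\in U_1$ there are bounded operators $Df(x):E_0\to F_0$ with
$$|f(x+h)-f(x)-Df(x)h|_0=o(|h|_1),$$
and $Tf(x,h)=(f(x),Df(x)h)$ is an $\mathrm{sc}^0$-map $U^1\oplus E\to F^1\oplus F$. It is $\mathrm{sc}^{n+1}$ if it is $\mathrm{sc}^1$ and $Tf$ is $\mathrm{sc}^n$. It is *sc-smooth* if this holds for all $n$.

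The chain rule [HWZ1] says that a composition of $\mathrm{sc}^1$-maps is $\mathrm{sc}^1$, with $T(g\circ f)=Tg\circ Tf$. It is the only theorem of polyfold theory used below.

M-polyfolds are modeled on images $O=\mathsf r(U)$ of sc-smooth retractions $\mathsf r:U\to U$. A map $f$ on $O$ is sc-smooth if $f\circ\mathsf r$ is. Strong bundles are modeled on images of retractions $(y,\eta)\mapsto(\mathsf r(y),\phi(y)\eta)$ which are linear in $\eta$ and sc-smooth both on $U\oplus F$ and on $U\oplus F^1$. Changes of bundle chart must be linear in the fibers and sc-smooth in both senses.

A section $f:O\to F$ is $\mathrm{sc}^+$ if it is sc-smooth into $F^1$. It is *regularizing* if $y\in O_m$ and $f(y)\in F_{m+1}$ imply $y\in O_{m+1}$. A *filled version* of $f$ at $0\in O$ is an sc-smooth germ $g:U\to F$ at $0$ such that:

1. $g=f$ on $O$;
2. $g(y)=\phi(\mathsf r(y))g(y)$ implies $y\in O$;
3. the linearization at $0$ of $y\mapsto(1-\phi(\mathsf r(y)))g(y)$ maps $\ker D\mathsf r(0)$ isomorphically onto $\ker\phi(0)$.

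An sc-smooth germ $(\mathbb R^d\oplus W,0)\to(\mathbb R^{d'}\oplus W,0)$ is *basic* if its $W$-component is $h-\mathsf B(\lambda,h)$, where on each level $\mathsf B$ has arbitrarily small Lipschitz constant in $h$ near $0$.

An sc-smooth regularizing section $f$ is *Fredholm* if the following holds at every smooth point $x$. There is a local $\mathrm{sc}^+$-section $f_0$ with $f_0(x)=f(x)$ such that, in some bundle chart centered at $x$, the section $f-f_0$ has a filled version equivalent to a basic germ. These are the definitions of [HWZ, §1.4].

### 1.2 The Gluing Retraction

Write $z=s+it\in\mathbb R\times S^1=\mathbb C/i\mathbb Z$ and $\Sigma^\pm=\mathbb R^\pm\times S^1$. The space $H^{n,\delta}(\Sigma^\pm)$ consists of the $\mathbb R^N$-valued functions whose derivatives up to order $n$, multiplied by $e^{\delta|s|}$, lie in $L^2$. Its norm is $\|\cdot\|_{n,\delta}$. Fix $0<\delta_0<\delta_1<\cdots$ and put
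$$F_m=H^{2+m,\delta_m}(\Sigma^+)\oplus H^{2+m,\delta_m}(\Sigma^-),$$
$$E_m=\{c+r=(c+r^+,c+r^-)\mid c\in\mathbb R^N,\ r^\pm\in H^{3+m,\delta_m}(\Sigma^\pm)\}.$$

Let $B_\varepsilon=\{a\in\mathbb C:|a|<\varepsilon\}$. For a nonzero gluing parameter $a=|a|e^{-2\pi i\vartheta}$ in $B_1$ put
$$R=e^{1/|a|}-e,\qquad \tau=\tau(a)=R+i\vartheta,\qquad Z_a=[0,R]\times S^1 .$$
The marked points of $Z_a$ are $0$ and $\tau$. For a function $q$ on $Z_a$, let $[q]$ be its mean over the circle $s=R/2$. We set $Z_0=\Sigma^+\sqcup\Sigma^-$.

Fix a smooth $\beta:\mathbb R\to[0,1]$ with $\beta(s)+\beta(-s)=1$ and $\beta=1$ on $(-\infty,-1]$. Put $\beta_a(s)=\beta(s-R/2)$. For $0<|a|<\frac12$, the gluing map and the two anti-gluing maps are
$$\begin{aligned}
\oplus_au&=\beta_au^++(1-\beta_a)u^-(\cdot-\tau)&&\text{on }Z_a,\\
\widehat\ominus_au&=-(1-\beta_a)u^++\beta_au^-(\cdot-\tau)&&\text{on }\mathbb R\times S^1,\\
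\ominus_au&=\widehat\ominus_a\bigl(u-[\oplus_au]\bigr).
\end{aligned}$$
Let $\pi_a$ be the projection of $E$ onto $\ker\ominus_a$ along $\ker\oplus_a$. Let $\widehat\pi_a$ be the projection of $F$ onto $\ker\widehat\ominus_a$ along $\ker\oplus_a$. For $a=0$, the maps $\oplus_0$, $\pi_0$, $\widehat\pi_0$ are identities.

**Theorem 1.1** ([HWZ, Theorems 1.28, 1.29]). *These projections are well defined. The maps $(a,u)\mapsto(a,\pi_au)$ and $(a,\eta)\mapsto(a,\widehat\pi_a\eta)$ are sc-smooth retractions of $B_{1/2}\oplus E$ and $B_{1/2}\oplus F$.*

### 1.3 Holomorphic Maps between Long Cylinders

Assume now that $\delta_m<2\pi$ for all $m$. Let $j^\pm(v)$ be smooth families of complex structures on $\Sigma^\pm$, where $v$ ranges over an open set $V$ in a finite-dimensional space. Assume that $j^\pm(v)=i$ for $|s|\ge s_0$, where $s_0\geq1$. Choose $\varepsilon\le\frac12$ so that $R\ge2s_0+4$ whenever $0<|a|<\varepsilon$. Then $j^\pm(v)$ induce a complex structure $j(v,a)$ on $Z_a$.

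The set $\overline X$ consists of triples $(a,b,w)$ of two kinds.

- If $0<|a|,|b|<\varepsilon$, then $w:Z_a\to Z_b$ is a $C^1$-diffeomorphism of class $H^3$ preserving each marked point.
- If $a=b=0$, then $w=(w^+,w^-)$ is a pair of $C^1$-diffeomorphisms of $\Sigma^\pm$ which fix $0$ and satisfy $w^\pm-z\in\mathbb C+H^{3,\delta_0}$.

All diffeomorphisms preserve orientation, as is tacit in [HWZ]. The fiber of the bundle $\mathcal E\to V\times\overline X$ consists of the $\mathbb C$-valued one-forms on $Z_a$ which are antilinear for $j(v,a)$ and of class $H^2$, or of class $H^{2,\delta_0}$ if $a=0$. Section 3.1 constructs the M-polyfold and strong bundle structures and identifies them with those of [HWZ]. The Cauchy–Riemann section is
$$\overline\partial(v,a,b,w)=\tfrac12\bigl(dw+i\circ dw\circ j(v,a)\bigr).$$

For each $v$, uniformization of the disk gives biholomorphic maps $w^\pm:(\Sigma^\pm,j^\pm(v))\to(\Sigma^\pm,i)$ fixing $0$. They extend holomorphically over the puncture in the coordinate $e^{\mp2\pi z}$. Hence $w^\pm-z$ converges, with all derivatives, at the rate $e^{-2\pi|s|}$. We call $(v,0,0,w^+,w^-)$ the *reference solution* at $v$.

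**Theorem 1.2** (Main theorem, [HWZ, Theorem 1.45]). *The section $\overline\partial$ is an sc-smooth Fredholm section. Its linearization is surjective at every zero, in particular at the reference solutions. On an open neighborhood $\Omega$ of $V\times\{0\}$ in $V\times B_\varepsilon$ there is a unique sc-smooth map*
$$\Phi(v,a)=(v,a,b(v,a),w(v,a))\in V\times\overline X$$
*with $\overline\partial\circ\Phi=0$. Its values at $a=0$ are the reference solutions, and $\overline\partial$ has no zeros outside its image.*

Two further statements of [HWZ] follow quickly. Fix $v_0\in V$.

**Corollary 1.3** ([HWZ, Theorem 1.46]). *Given $\Delta>0$, there are diffeomorphisms $\widetilde w^\pm(v,a)$ of $\Sigma^\pm$, defined for $(v,a)$ near $(v_0,0)$, with the following properties.*

- *For all $n\geq3$ and $0<\delta<2\pi$, the map $(v,a)\mapsto\widetilde w^\pm-z\in\mathbb C\oplus H^{n,\delta}$ is smooth.*
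- *If $a=0$, then $\widetilde w^\pm=w^\pm$.*
- *If $a\ne0$, then $\widetilde w^+=w$ and $\widetilde w^-=w(\cdot+\tau(a))-\tau(b)$ for $|s|\le R/2+\Delta$. Both maps are translations for $|s|\ge R/2+\Delta+2$.*

Let $\mathcal O=\{(a,\oplus_au)\mid a\in B_{1/2},\ u\in E\}$. It is an M-polyfold, parametrized through $\oplus_a$ by the first retract of Theorem 1.1.

**Corollary 1.4** ([HWZ, Theorem 1.31]). *For $(v,a)$ near $(v_0,0)$, the map $(v,a,q)\mapsto(b(v,a),q\circ w(v,a)^{-1})$ from $V\times\mathcal O$ to $\mathcal O$ is sc-smooth. This remains true if the marked points of the domain move smoothly with $v$ along the boundary.*

## 2 Sc-Smoothness of Linear Families

### 2.1 A Criterion for Sc-Smoothness

In this section $E$ and $F$ are arbitrary sc-Banach spaces. We consider a family $A(\lambda):E\to F$ of sc-operators, with $\lambda$ in an open set $\Lambda\subset\mathbb R^d$.

**Definition 2.1.** The family is *of class $n$* if the map $\lambda\mapsto A(\lambda)u\in F_m$ is $C^p$ whenever $m\ge0$, $0\leq p\le n$ and $u\in E_{m+p}$. It is *admissible* if it is of class $n$ for every $n$.

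By the uniform boundedness principle, a family of class $0$ is locally bounded in operator norm on each level. So $A(\lambda)u$ is jointly continuous on each level. By the same principle, pointwise limits of difference quotients are bounded operators. This gives the following recursion.

$(*)$ *$A$ is of class $n+1$ if and only if it is of class $0$, the partial derivatives $\partial_iA(\lambda)u$ exist in $F_m$ for $u\in E_{m+1}$, and they form families $E^1\to F$ of class $n$.*

A family keeps its class under smooth changes of parameter, and when it is regarded as a family $E^1\to F^1$.

**Proposition 2.2.** *If $A$ is admissible, then $f(\lambda,u)=A(\lambda)u$ is sc-smooth. In particular, taking $E=\mathbb R$, a map $\Lambda\to F$ which is smooth into every level is sc-smooth.*

*Proof.* We have seen that $f$ is $\mathrm{sc}^0$. For $u\in E_1$ put
$$Df(\lambda,u)(\dot\lambda,\dot u)=A(\lambda)\dot u+\sum_i\dot\lambda_i\,\partial_iA(\lambda)u .$$
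The error of this linear approximation is
$$\Bigl[A(\lambda+\dot\lambda)u-A(\lambda)u-\sum_i\dot\lambda_i\partial_iA(\lambda)u\Bigr]+\bigl(A(\lambda+\dot\lambda)-A(\lambda)\bigr)\dot u .$$
In $F_0$ the bracket is $o(|\dot\lambda|)$. The other term is $o(|\dot u|_1)$, because bounded pointwise convergence on $E_0$ is uniform on the precompact unit ball of $E_1$.

Up to the order of the variables, $Tf$ is the evaluation map of the family
$$(u,\dot u)\mapsto\Bigl(A(\lambda)u,\ A(\lambda)\dot u+\sum_i\dot\lambda_i\partial_iA(\lambda)u\Bigr)$$
of operators $E^1\oplus E\to F^1\oplus F$, with parameters $(\lambda,\dot\lambda)$. This family is again admissible. So $Tf$ is $\mathrm{sc}^0$ and $f$ is $\mathrm{sc}^1$. Moreover, if all admissible families have $\mathrm{sc}^n$ evaluation maps, then $f$ is $\mathrm{sc}^{n+1}$. Induction completes the proof. ∎

**Lemma 2.3.** *Let $\mathcal C\subset E_\infty$ be a subspace which is dense in every level. Suppose that, for $u\in\mathcal C$, the map $\lambda\mapsto A(\lambda)u$ is smooth into every level and*
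$$|\partial^\alpha_\lambda A(\lambda)u|_m\le C_{\alpha,m}|u|_{m+|\alpha|},$$
*with constants locally uniform in $\lambda$. Then $A$ is admissible.*

*Proof.* Approximate $u\in E_{m+p}$ by $u_n\in\mathcal C$. The maps $A(\cdot)u_n$ form a Cauchy sequence in $C^p_{\rm loc}(\Lambda,F_m)$, with pointwise limit $A(\cdot)u$. ∎

For example, let $\phi_\lambda$ be a smooth family of diffeomorphisms of a finite cylinder or a half-cylinder. Suppose that $\phi_\lambda^{\pm1}-z$ is bounded with all its derivatives in $(\lambda,z)$, locally uniformly in $\lambda$. Then $u\mapsto u\circ\phi_\lambda$ is admissible on our Sobolev scales. Indeed, each derivative in $\lambda$ costs at most one derivative of $u$, and a bounded displacement changes the weights by bounded factors.

The next result lets us invert an operator between the images of two moving projections.

**Proposition 2.4.**

(a) *Compositions of admissible families are admissible.*

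(b) *Let $A:E\to F$ be admissible, and let $P$ and $\widehat P$ be admissible families of projections of $E$ and $F$. Let $Q(\lambda):F\to E$ be sc-operators which are locally bounded in norm on each level and satisfy*
$$QA=P,\qquad AQ=\widehat P,\qquad PQ=Q=Q\widehat P .$$
*Then $Q$ is admissible.*

*Proof.* A prime denotes evaluation at a parameter $\lambda'$ near $\lambda$.

(a) Class $0$ is preserved under composition, by joint continuity. The identity $B'A'-BA=B'(A'-A)+(B'-B)A$ gives
$$\partial_i(BA)=B\,\partial_iA+(\partial_iB)A,$$
with the loss of one level. By $(*)$ and induction, class $n$ is preserved for every $n$.

(b) Expanding the right side and using the hypotheses shows that
$$Q'-Q=Q'(\widehat P'-\widehat P)-Q'(A'-A)Q+(P'-P)Q .$$
Since $Q'$ is locally bounded, $Q$ is of class $0$. Apply the identity to an element of $F_{m+1}$ and pass to the limit of difference quotients in $E_m$. This gives
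$$\partial_iQ=Q\,\partial_i\widehat P-Q(\partial_iA)Q+(\partial_iP)Q .$$
If $Q$ is of class $n$, then the right side is a family $F^1\to E$ of class $n$, by the proof of (a). So $Q$ is of class $n+1$ by $(*)$. ∎

### 2.2 Operators on the Neck

Fix $n\in\{2,3\}$, and let $L^\pm$ have the levels $H^{n+m,\delta_m}(\Sigma^\pm)$. Let $f:\mathbb R\to\mathbb R$ be smooth, with $f'$ supported in $[-S,S]$. Put
$$f_a(s)=f(s-R/2),\qquad M_ar=\int_{S^1}r(\pm R/2,t)\,dt\quad(r\in L^\pm).$$

**Lemma 2.5.** *On the disk of gluing parameters where $R>2S$, the following families, extended by $0$ at $a=0$, are admissible:*

1. *$L^+\to L^+$, $r\mapsto f_ar$, if $f(-\infty)=0$;*
2. *$L^-\to L^+$, $r\mapsto f_a\,r(\cdot-\tau)$, if $f(\pm\infty)=0$;*
3. *$L^\pm\to\mathbb R^N$, $r\mapsto M_ar$;*
4. *$L^\pm\to L^+$, $r\mapsto f_aM_ar$, if $f(+\infty)=0$.*

*The same holds for their mirror images under $z\mapsto-z$.*

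*Proof.* Let $\Gamma(a)$ be one of these operators. For $l\ge1$ and $0<\delta\le\delta'$ we have
$$\|\Gamma(a)r\|_{l,\delta}\le Ce^{-(\delta'-\delta)R/2}\|r\|_{l,\delta'},\tag{2.1}$$
where $C$ is independent of $a$, and the left side is the Euclidean norm in case 3. In case 1, only the region $s\ge R/2-S$ contributes. In case 2, values are moved between points with $\bigl||s|-R/2\bigr|\le S$. In cases 3 and 4, the trace theorem gives $|M_ar|\le Ce^{-\delta'R/2}\|r\|_{1,\delta'}$, and in case 4 we have $\|f_a\|_{l,\delta}\le Ce^{\delta R/2}$.

Now let $r$ be smooth with compact support. Then $\Gamma(a)r=0$ for small $|a|$. So $a\mapsto\Gamma(a)r$ is smooth into every level on the whole disk.

A derivative of $\Gamma(a)r$ of order at most $p$ in $(R,\vartheta)$ is a linear combination of expressions of the same type. In them $f$ is replaced by one of its derivatives, and $r$ by a derivative of order at most $p$. Also, for $|\alpha|\ge1$,
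$$|\partial_a^\alpha R|+|\partial_a^\alpha\vartheta|\le Ce^{1/|a|}|a|^{-2|\alpha|}\le C'R^2 .$$
Hence (2.1) yields, for $|\alpha|=p\geq0$,
$$|\partial_a^\alpha\Gamma(a)r|_m\le CR^{2p}e^{-(\delta_{m+p}-\delta_m)R/2}|r|_{m+p}\le C'|r|_{m+p}.$$
Lemma 2.3 applies. ∎

### 2.3 The Gluing Projections, Proof of Theorem 1.1

Put $\gamma_a=\beta_a^2+(1-\beta_a)^2\ge\frac12$. For a function $q$ on $Z_a$, with $a\neq0$, define
$$\widehat\sigma_aq=\Bigl(\frac{\beta_a}{\gamma_a}q,\ \Bigl(\frac{1-\beta_a}{\gamma_a}q\Bigr)(\cdot+\tau)\Bigr),\qquad \sigma_aq=[q]+\widehat\sigma_a(q-[q]).\tag{2.2}$$
Let $\sigma_0$ and $\widehat\sigma_0$ be identities. Substitution gives
$$\oplus_a\sigma_a=\oplus_a\widehat\sigma_a=1,\qquad \ominus_a\sigma_a=\widehat\ominus_a\widehat\sigma_a=0 .$$
The matrix of $(\oplus_a,\widehat\ominus_a)$ has determinant $\gamma_a$, so these two maps have no common kernel. The same is true of $\oplus_a$ and $\ominus_a$, since $\ominus_a=\widehat\ominus_a$ on $\ker\oplus_a$. Therefore the projections exist, and
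$$\pi_a=\sigma_a\oplus_a,\qquad\widehat\pi_a=\widehat\sigma_a\oplus_a .$$

Explicitly, with $\bar r=\frac12(M_ar^++M_ar^-)$,
$$(\widehat\pi_ar)^+=r^+-\frac{(1-\beta_a)^2}{\gamma_a}r^++\frac{\beta_a(1-\beta_a)}{\gamma_a}r^-(\cdot-\tau),$$
$$\pi_a(c+r)=c+\bar r+\widehat\pi_ar-\widehat\sigma_a\bar r .$$
The components on $\Sigma^-$ are the mirror images of those on $\Sigma^+$. Thus each projection is the identity plus a sum of families from Lemma 2.5 with $S=1$. Since $R>4$ on $B_{1/2}$, both projections are admissible there. Proposition 2.2 proves Theorem 1.1. ∎

## 3 Long Cylinders and a Normal Form

Unless stated otherwise, functions now take values in $\mathbb C$. We write $\lambda=(v,a)\in V\times B_\varepsilon$.

### 3.1 A Global Chart

Let
$$G=\{k\in E\mid k^+(0)=0,\ \operatorname{Re}k^\pm\text{ is constant on }\partial\Sigma^\pm\}.$$
This is an sc-Banach space, because it is the image of an sc-projection of $E$. The projection subtracts a cut-off harmonic extension of the nonconstant part of $\operatorname{Re}k^\pm|_{\partial\Sigma^\pm}$, and then a constant.

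For $a\ne0$, let $G(a)_m$ consist of those $q\in H^{3+m}(Z_a)$ with $q(0)=0$ and $\operatorname{Re}q$ constant on each boundary circle. Let $F(a)_m=H^{2+m}(Z_a)$, and put $G(0)=G$, $F(0)=F$. The maps $\oplus_a$ and $\sigma_a$ change nothing near the boundary. So $\pi_a$ preserves $G$, and $\oplus_a$ maps $\pi_aG_m$ bijectively onto $G(a)_m$.

To $(a,k)\in B_\varepsilon\times G$ we assign
$$\begin{aligned}
&w=z+\oplus_ak,\qquad \tau(b)=\tau(a)+k^-(0)&&\text{if }a\ne0,\\
&w=(z+k^+,\ z+k^--k^-(0)),\qquad b=0&&\text{if }a=0 .
\end{aligned}\tag{3.1}$$
Suppose that $w$ has positive Jacobian everywhere. If $a\neq0$, Stokes' theorem gives $R+\operatorname{Re}k^-(0)>0$, so $b$ is defined. Since $\operatorname{Re}w$ has no critical points, $w$ maps the interior of $Z_a$ into the interior of $Z_b$. It is a proper local diffeomorphism of degree one, hence a diffeomorphism.

With $k^-(0)=x+iy$ we have
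$$b=\frac{a\,e^{-2\pi iy}}{1+|a|\log(1+xe^{-1/|a|})}.\tag{3.2}$$
This is smooth in $(a,x,y)$, including at $a=0$, where the second term of the denominator is flat.

Let $U$ be the set of $(a,k)$ for which $w$ has positive Jacobian and $|b|<\varepsilon$. Openness of $U$ is clear where $a\ne0$. Near $a=0$ it follows from the Sobolev embedding theorem. Indeed, $\oplus_ak$ agrees with $k^+$ or $k^-(\cdot-\tau)$ outside the neck $|s-R/2|\le1$, and on the neck its derivative is $O(e^{-\delta_0R/2}|k|_0)$.

Since $\oplus_a\pi_a=\oplus_a$, the set $U$ is invariant under the retraction of Theorem 1.1. Define
$$O=\{(a,k)\in U\mid\pi_ak=k\},\qquad K=\{(v,a,k,\eta)\in V\times O\times F\mid\widehat\pi_a\eta=\eta\}.$$

**Proposition 3.1.** *Formula (3.1) defines a bijection $O\to\overline X$. Together with $\xi(\partial_s)=\oplus_a\eta$, it defines a bijection from $K$ to $\mathcal E$, where $\xi$ denotes the one-form in the fiber. These charts give the M-polyfold and strong bundle structures of [HWZ, §§3.2–3.3].*

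*Proof.* Let $(a,b,w)\in\overline X$. If $a\ne0$, then $w-z$ has a unique lift $q\in G(a)$, and the preimage is $k=\sigma_aq$. If $a=0$, lift $w^\pm-z$ to functions $h^\pm$ which vanish at $0$, and denote their limits by $h^\pm_\infty$. The preimage is
$$k=(h^+,\ h^-+h^+_\infty-h^-_\infty).\tag{3.3}$$
An antilinear form is determined by its value on $\partial_s$, and $\oplus_a:\widehat\pi_aF\to F(a)$ is bijective. This gives the second bijection. The set $K$ is a strong bundle model, because $\widehat\pi_a$ is admissible on $F$ and hence on $F^1$.

It remains to compare with the two kinds of charts in [HWZ].

Their charts at $a=0$ use pairs $(h^+,h^-)$ with unrelated limits and a projection called $\rho_a$. The sc-isomorphism (3.3) identifies the space of these pairs with $G$, and $\rho_a$ with $\pi_a$. The transition from their chart centered at $k_0\in G_\infty$ to ours is then $(a,k)\mapsto(a,k+\pi_ak_0)$, and it is the identity in the fibers. This map and its inverse are sc-smooth.

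Their charts at a smooth point $(a_0,b_0,w_0)$ with $a_0\ne0$ are
$$(a,b,h,\eta')\mapsto\bigl(a,b,\ \psi_b\circ(w_0+h)\circ\phi_a,\ \xi\bigr),\qquad \xi(\partial_s)=\eta'\circ\phi_a .$$
Here $h$ and $\eta'$ are functions on $Z_{a_0}$, and $\phi_a:Z_a\to Z_{a_0}$ and $\psi_b:Z_{b_0}\to Z_b$ are smooth families of diffeomorphisms preserving the marked points. We may take $\phi_a$ and $\psi_b$ real-linear on the universal covers, since such charts already cover $\{a\ne0\}$. The transition is
$$k=\sigma_a\bigl(\psi_b\circ(w_0+h)\circ\phi_a-z\bigr),\qquad\eta=\widehat\sigma_a(\eta'\circ\phi_a).$$
Its inverse is given by (3.2) and
$$h=\psi_b^{-1}\circ(z+\oplus_ak)\circ\phi_a^{-1}-w_0,\qquad \eta'=(\oplus_a\eta)\circ\phi_a^{-1}.$$
These formulas are affine in the function variables, with constant terms smooth in $(a,b)$ on every level. Their linear parts satisfy Lemma 2.3, since each parameter derivative costs at most one derivative of the function. So both transitions are strong bundle maps. ∎

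### 3.2 Inverting the Cauchy–Riemann Operator

On $Z_a$ consider the operator
$$D_\lambda=\tfrac12(\partial_s+iY),\qquad Y=j(v,a)\partial_s .$$
Write $D_v$ for $D_{(v,0)}$, and put $e_v=D_vz\in F_\infty$. Then $e_v$ is smooth in $v$ and supported in $|s|\le s_0$, so $\widehat\pi_ae_v=e_v$. Since $(\overline\partial w)(\partial_s)=D_\lambda w$, the section is represented in the chart $K$ by
$$f(\lambda,k)=e_v+A(\lambda)k,\qquad A(\lambda)=\widehat\sigma_aD_\lambda\oplus_a:G\to F.\tag{3.4}$$

For $k=c+r$ and $a\neq0$, the Leibniz rule gives
$$A(\lambda)k=\widehat\pi_aD_vk+\tfrac12\widehat\sigma_a\Bigl(\beta_a'\cdot\bigl(r^+-r^-(\cdot-\tau)\bigr)\Bigr).$$
The family $D_v$ is smooth in operator norm on each level. The last term is a sum of families of types 1 and 2 in Lemma 2.5. Thus $A$ is admissible.

Let $\varrho$ denote the distance to $\partial Z_a$. So $\varrho=\min(s,R-s)$ if $a\neq0$, and $\varrho=|s|$ if $a=0$. On $Z_a$ we use the norms
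$$\|q\|_{n,\delta}^2=\sum_{|\alpha|\le n}\int_{Z_a}|\partial^\alpha q|^2e^{2\delta\varrho}\,ds\,dt .$$
For $a=0$, let $[q]$ be the common limit of $q^\pm$. The appendix proves the following estimate.

**Proposition 3.2.** *For all $\lambda$ and $m$, the operator $D_\lambda:G(a)_m\to F(a)_m$ is bijective, and*
$$|[q]|+\|q-[q]\|_{m+3,\delta_m}\le C\|D_\lambda q\|_{m+2,\delta_m}.\tag{3.5}$$
*The constant is independent of $a$ and locally uniform in $v$.*

We can therefore define
$$Q(\lambda)=\sigma_aD_\lambda^{-1}\oplus_a:F\to G .$$
For $a\neq0$, we have $|s-\varrho|\le2$ on the support of $\beta_a$ and $|R-s-\varrho|\le 2$ on the support of $1-\beta_a$. Hence, uniformly in $a$,
$$\|\oplus_a\eta\|_{m+2,\delta_m}\le C|\eta|_m,\qquad |\sigma_aq|_m\le C\bigl(|[q]|+\|q-[q]\|_{m+3,\delta_m}\bigr).$$
These bounds are trivial for $a=0$. Together with (3.5), they show that $Q$ is locally bounded on each level.

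From $\oplus_a\sigma_a=\oplus_a\widehat\sigma_a=1$ we obtain
$$QA=\pi_a,\qquad AQ=\widehat\pi_a,\qquad \pi_aQ=Q=Q\widehat\pi_a .$$
By Proposition 2.4, $Q$ is admissible.

### 3.3 The Normal Form, Proof of Theorem 1.2

The admissible families $Q$ and $A$ define mutually inverse strong bundle maps between $K$ and
$$K'=\{(v,a,k,\kappa)\in V\times O\times G\mid\pi_a\kappa=\kappa\}.$$
So $K'$ is another bundle chart for $\mathcal E$. Put
$$k_*(\lambda)=-Q(\lambda)e_v .$$
This map is smooth into every level of $G$, and $\pi_ak_*=k_*$. By (3.4), the Cauchy–Riemann section is represented in the new chart by
$$f(\lambda,k)=k-k_*(\lambda).\tag{3.6}$$
All assertions of the theorem follow from this formula.

*Smoothness and regularity.* The section is sc-smooth by Proposition 2.2. If $f(\lambda,k)\in G_{m+1}$, then $k\in G_{m+1}$. So the section is regularizing.

*The Fredholm property.* Let $(\lambda_0,k_0)$ be a smooth point of $V\times O$, with $\lambda_0=(v_0,a_0)$. Use the coordinate $h=k-\pi_ak_0$, and center the parameters at $\lambda_0$. The retraction is still $\mathsf r(\lambda,h)=(\lambda,\pi_ah)$, and the fiber projection is $\phi=\pi_a$.

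The section $f_0=\pi_ak_0-k_*(\lambda)$ is $\mathrm{sc}^+$ and agrees with $f$ at the center. Moreover $f-f_0=h$. We claim that
$$g(\lambda,h)=h,$$
now defined for all small $h\in G$, is a filled version of $f-f_0$.

Condition 1 is clear. Condition 2 holds because $h=\pi_ah$ is the equation of the retract. For condition 3, the kernel of $D\mathsf r(\lambda_0,0)$ is $\{0\}\oplus\ker\pi_{a_0}$. The linearization of $(\lambda,h)\mapsto(1-\pi_a)h$ at $(\lambda_0,0)$ is $(\dot\lambda,\dot h)\mapsto(1-\pi_{a_0})\dot h$, which acts as the identity on this kernel.

Finally, $g$ is a basic germ with $d'=0$ and $\mathsf B=0$. So $f$ is Fredholm.

*The zeros.* By (3.6), the zero set is the graph of $k_*$ over the open set
$$\Omega=\{(v,a)\mid(a,k_*(v,a))\in U\}.$$
The reference solutions are zeros, so $V\times\{0\}\subset\Omega$. The graph is the required sc-smooth map $\Phi$, and it is evidently unique.

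*Surjectivity.* In the coordinate $h=k-k_*(\lambda)$, the section is $(\lambda,h)\mapsto h$. At a zero, the tangent space consists of the pairs $(\dot\lambda,\dot h)$ with $\dot h\in\pi_aG$, and the fiber is $\pi_aG$. The linearization $(\dot\lambda,\dot h)\mapsto\dot h$ is onto. This proves Theorem 1.2. ∎

### 3.4 The Uniformizing Maps, Proof of Corollaries 1.3 and 1.4

For $u=c+r\in E$ and $R>2\Delta+4$, put
$$(J_au)^+=c+\beta(s-R/2-\Delta-1)\cdot(\oplus_ar).$$
Define $(J_au)^-$ by the mirror formula, and let $J_0=1$. By Lemma 2.5, $J_a$ is an admissible family on $E$, for any target $\mathbb R^N$. For $|s|\le R/2+\Delta$, its components are $\oplus_au$ and $(\oplus_au)(\cdot+\tau)$. They are constant for $|s|\ge R/2+\Delta+2$.

*Proof of Corollary 1.3.* Put
$$\widetilde w^+=z+(J_ak_*)^+,\qquad \widetilde w^-=z+(J_ak_*)^--k_*^-(0).$$
The required identities follow from (3.1). These maps are smooth in $\lambda$ on every level. By uniqueness, $k_*$ does not depend on the sequence $(\delta_m)$, so we may take $\delta_0$ to be any given $\delta\in(0,2\pi)$. Near $(v_0,0)$ the maps are uniformly $C^1$-close to the reference solution. So they have positive Jacobian and are diffeomorphisms, as in Section 3.1. ∎

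*Proof of Corollary 1.4.* Near $(v_0,0)$ we have $|\oplus_ak_*|\le C_0$ for some constant $C_0$. So $w$ moves points by at most $C_0$, and the lengths of $Z_a$ and $Z_b$ differ by at most $C_0$. Take $\Delta=2C_0+1$ and define
$$(I_\lambda u)^\pm=(J_au)^\pm\circ(\widetilde w^\pm)^{-1}.$$
This family is admissible by Corollary 1.3 and the example following Lemma 2.3.

By the choice of $\Delta$, the functions $(I_\lambda u)^+$ and $(I_\lambda u)^-(\cdot-\tau(b))$ agree with $(\oplus_au)\circ w^{-1}$ on the supports of $\beta_b$ and $1-\beta_b$ in $Z_b$, respectively. Hence $\oplus_bI_\lambda u=(\oplus_au)\circ w^{-1}$. In the chart of $\mathcal O$, our map is therefore
$$(\lambda,u)\mapsto\bigl(b(\lambda),\ \pi_{b(\lambda)}I_\lambda u\bigr).$$
Since $b$ is smooth by (3.2), this map is sc-smooth.

If the marked points move, choose diffeomorphisms $\chi_v$ of $\Sigma^\pm$ which depend smoothly on $v$, equal the identity for $|s|\ge1$, and send $0$ to the marked points. Replace $j^\pm(v)$ by their pullbacks. The new map is the previous one preceded by $q\mapsto q\circ\chi_v$. This operator is admissible and commutes with gluing. ∎

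## 4 Appendix

### 4.1 The Weighted Estimate

We prove (3.5). Put $\delta=\delta_m$, $n=m+2$ and $D=D_\lambda$. Write $Y=\nu\partial_s+\mu\partial_t$. The function $\mu$ never vanishes and equals $1$ where $\varrho\ge s_0$, so it is positive. We use only two properties of $Y$:

- $\mu>0$, and $Y=\partial_t$ where $\varrho\ge s_0$;
- $\nu$, $\mu$ and $1/\mu$ are bounded with all their derivatives.

The bounds are independent of $a$ and locally uniform in $v$. By density we may assume that $q$ lies in every level.

**Step 1. First derivatives.** In this step, the only boundary condition is that $\operatorname{Re}q$ is constant on each boundary circle. With the real inner product of $\mathbb C$, define
$$\mathcal A(s)=\int_{S^1}\langle q,iq_t\rangle\,dt .$$
The boundary condition makes $\mathcal A$ vanish on $\partial Z_a$. Integration by parts in $t$ and Wirtinger's inequality give
$$\mathcal A'=2\int_{S^1}\langle q_s,iq_t\rangle\,dt,\qquad|\mathcal A|\le\frac1{2\pi}\int_{S^1}|q_t|^2\,dt .$$
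Since $2Dq=q_s+iYq$ and $\langle q_s,iq_s\rangle=0$, we have pointwise
$$|Yq|^2=\langle2Dq,iYq\rangle-\mu\langle q_s,iq_t\rangle.\tag{4.1}$$

Let $\omega=\exp(2\delta\max(\varrho,s_0))$. This weight is Lipschitz and comparable to $e^{2\delta\varrho}$, and $|\omega'|\le2\delta\omega$. It is constant where $\varrho<s_0$, so $Y=\partial_t$ wherever $\omega'\neq0$.

Let $\|\cdot\|$ be the $L^2$-norm for the measure $\omega\mu^{-1}ds\,dt$. Integrate (4.1) against this measure and integrate by parts in $s$. The result is
$$\|Yq\|^2\le2\|Dq\|\,\|Yq\|+\frac12\int\omega'\mathcal A\,ds\le2\|Dq\|\,\|Yq\|+\frac{\delta}{2\pi}\|Yq\|^2 .$$
For $a=0$ there is no boundary term at infinity, because $\omega\mathcal A$ is integrable and so tends to zero along a sequence.

Since $\delta<2\pi$, the last term can be absorbed. Using $q_s=2Dq-iYq$, we get
$$\|dq\|_{0,\delta}\le C\|Dq\|_{0,\delta}.\tag{4.2}$$

**Step 2. Higher derivatives.** The function $\partial_t^lq$ satisfies the boundary condition of Step 1. The commutator $[D,\partial_t^l]q$ is a combination, with bounded coefficients, of first derivatives of the functions $\partial_t^{l'}q$ with $l'<l$. So (4.2) and induction on $l$ give
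$$\|d\,\partial_t^lq\|_{0,\delta}\le C\|Dq\|_{l,\delta}\qquad(l\le n).$$
This controls all derivatives of order $1$ to $n+1$ which contain at most one $\partial_s$. The equation
$$q_s=\frac{2Dq-i\mu q_t}{1+i\nu}$$
controls the others, by induction on the number of $s$-derivatives. Thus
$$\|dq\|_{n,\delta}\le C\|Dq\|_{n,\delta}.$$

**Step 3. The function itself.** Put $y(s)=\int_{S^1}q(s,t)\,dt-[q]$. Wirtinger's inequality bounds $\|q-[q]-y\|_{0,\delta}$ by $\|q_t\|_{0,\delta}$. Since $y(R/2)=0$,
$$2\delta\int_0^{R/2}|y|^2e^{2\delta s}ds=-|y(0)|^2-2\int_0^{R/2}\langle y,y'\rangle e^{2\delta s}ds .$$
For $a=0$ the same identity holds with upper limit $\infty$. The other half of $Z_a$ is symmetric. The Cauchy–Schwarz inequality now gives $\delta\|y\|_{0,\delta}\le\|q_s\|_{0,\delta}$.

Combining this with Step 2, we obtain $\|q-[q]\|_{n+1,\delta}\le C\|Dq\|_{n,\delta}$. Finally, $|[q]|=|q(0)-[q]|$ is bounded by the left side, by the Sobolev embedding theorem on $[0,1]\times S^1$. This proves (3.5).

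### 4.2 Surjectivity, End of the Proof of Proposition 3.2

The vector fields $(1-\theta)\partial_t+\theta Y$, for $0\le\theta\le1$, all have the two properties used above. So (3.5) holds uniformly along the corresponding segment of operators.

The method of continuity [GT, Theorem 5.2] says that, for a segment of bounded operators between Banach spaces with a uniform lower bound, one endpoint is onto if and only if the other is. It therefore suffices to treat $D=\frac12(\partial_s+i\partial_t)$.

Its range is closed by (3.5). Consider the functions $\zeta(s)e^{2\pi ilt}$, where $l\in\mathbb Z$ and $\zeta$ is smooth with compact support, on one of the two half-cylinders if $a=0$. They span a dense subspace of $F(a)_m$, so it is enough to show that they lie in the range.

Solve $y'-2\pi ly=2\zeta$, choosing the compactly supported solution if $a=0$. Then $q=y(s)e^{2\pi ilt}$ satisfies $Dq=\zeta e^{2\pi ilt}$. If $l=0$, the function $q$ is constant on each boundary circle.

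If $l\ne0$, subtract the holomorphic function $c_1e^{2\pi lz}+\overline{c_2}\,e^{-2\pi lz}$, whose real part is
$$\operatorname{Re}\bigl((c_1e^{2\pi ls}+c_2e^{-2\pi ls})e^{2\pi ilt}\bigr).$$
For $a\ne0$, choose $c_1$ and $c_2$ so that $c_1e^{2\pi ls}+c_2e^{-2\pi ls}=y(s)$ at $s=0$ and at $s=R$. For $a=0$, use only the decaying exponential and match at $s=0$. This exponential lies in every level, because $\delta_m<2\pi$. In both cases the real part of the difference vanishes on the boundary.

Subtracting a constant achieves $q(0)=0$. We have found a preimage in $G(a)_m$, and Proposition 3.2 is proved. ∎

## References

[A] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations*, Princeton University Press, 1982.

[FH] J. W. Fish, H. Hofer, *Polyfold and SFT Notes II: Local-Local M-Polyfold Constructions*, arXiv:1808.04939.

[FW] U. Frauenfelder, J. Weber, *The shift map on Floer trajectory spaces*, arXiv:1803.03826.

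[G] A. Gerstenberger, *A version of scale calculus and the associated Fredholm theory*, arXiv:1602.07108.

[GP] G. H. Golub, V. Pereyra, *The differentiation of pseudo-inverses and nonlinear least squares problems whose variables separate*, SIAM J. Numer. Anal. 10 (1973), 413–432.

[GT] D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[H] R. S. Hamilton, *The inverse function theorem of Nash and Moser*, Bull. Amer. Math. Soc. 7 (1982), 65–222.

[HWZ] H. Hofer, K. Wysocki, E. Zehnder, *Sc-smoothness, retractions and new models for smooth spaces*, Discrete Contin. Dyn. Syst. 28 (2010), 665–788. Numbering follows arXiv:1002.3381.

[HWZ1] H. Hofer, K. Wysocki, E. Zehnder, *A general Fredholm theory I: A splicing-based differential geometry*, J. Eur. Math. Soc. 9 (2007), 841–876.

[HWZ2] H. Hofer, K. Wysocki, E. Zehnder, *Applications of Polyfold Theory I: The Polyfolds of Gromov–Witten Theory*, Mem. Amer. Math. Soc. 248 (2017), arXiv:1107.2097.

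[L] G. Liu, *On linear part of filled-section in splicing*, arXiv:1810.03186.

[MS] D. McDuff, D. Salamon, *J-holomorphic Curves and Symplectic Topology*, 2nd ed., Amer. Math. Soc., 2012.

[W] K. Wehrheim, *Fredholm notions in scale calculus and Hamiltonian Floer theory*, arXiv:1209.4040.
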